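# Global Attractor and Late-Time Expansion Law for Quintessential Inflation with Loop Quantum Cosmology and Mass-Varying Neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shuai and Zhang recently followed a single scalar field numerically from the bounce of generalized Loop Quantum Cosmology (LQC) to a dark energy era triggered by mass-varying neutrinos. We analyze their background equations for arbitrary initial data, keeping the exact Fermi–Dirac integrals. Every solution bounces once and is geodesically complete. On the classical branch, all solutions outside a set of measure zero approach one expansion law, with $\Omega_\phi\to\beta/(\alpha+\beta)$, and this law accelerates exactly when $\beta>\alpha/2$. We then bound, at every finite time and with explicit constants, the energy by which a solution exceeds the minimum of the effective potential. For strong coupling this excess redshifts as $a^{-2}$, whereas harmonic oscillations would give $a^{-3}$. For a field arriving on the matter scaling solution, its present fraction is $C\,\Omega_V^{1/3}(3\Omega_m/2\ell^2)^{2/3}$ to leading order, where $\ell$ is the slope of the potential and $18/29\le C\le1$.

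## I. Introduction

Quintessential inflation assigns both epochs of cosmic acceleration to one scalar field [1]. It needs further ingredients at both ends of cosmic history. At early times, LQC can replace the initial singularity by a bounce [2,3]. At late times, a coupling to Mass-Varying Neutrinos (MaVaNs) can halt the field on its steep potential [4–7].

Shuai and Zhang [8] combined these ingredients, using a potential $V\propto\exp[-\alpha(\phi/m_{\rm Pl})^n]$ and a neutrino mass $m\propto\exp[\beta(\phi/m_{\rm Pl})^n]$. They integrated the background equations numerically and fitted the result to distance data. Their analytic account of dark energy is a fixed point computed at frozen slope. The slope diverges along the runaway, however, and the field arrives with an oscillation far outside the linear regime. The fixed point therefore shows neither which solutions reach the accelerating state nor how close to it the universe is today.

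The closest earlier analysis is that of Amendola, Baldi and Wetterich [5]. For constant slopes they gave the future fixed point and the redshift at which the field stops, and they related the damping of the oscillations to the linear stability matrix. The oscillations have been simulated [9], and their decay has been computed in the harmonic approximation for chameleon fields [10]. Geng et al. [7] derived the approximate scaling regime of the present potential. Monotonic functions give global results for an uncoupled exponential potential [11]. The adiabatic approximation, which places the field at the minimum, remains in use in fits to DESI data [12].

We obtain three results that, to our knowledge, go beyond this work.

1. The accelerating state attracts almost every solution on the classical branch, for all $\alpha,\beta>0$, despite the diverging slope (Theorem 1).
2. The error of the adiabatic approximation obeys an explicit bound, valid for large oscillations and through the non-relativistic transition (Theorem 2).
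3. For strong coupling this error is an $a^{-2}$ component with present fraction of order $\ell^{-4/3}$. It is parametrically larger than the $\ell^{-2}$ correction to the fixed point of Ref. [8] (Theorem 3).

Section II sets out the equations and Section III treats the bounce. Section IV proves the attractor theorem, Section V gives the finite-time results, and Section VI relates them to observations.

## II. Effective Equations in LQC

We set $8\pi G=1$, so $m_{\rm Pl}=\sqrt{8\pi}$. Let $\lambda\ge0$ be the regularization parameter, $\gamma$ the Barbero–Immirzi parameter and $\Delta$ the area gap. With $\kappa=1+\lambda\gamma^2$ and $\delta=\gamma\sqrt\Delta$, the effective Hamiltonian of Ref. [3] gives

$$
\rho=\frac{3}{\delta^2}\sin^2 b\,(1-\kappa\sin^2b),\quad
H=\frac{\sin b\cos b}{\delta}(1-2\kappa\sin^2b),\quad
\dot b=-\frac\delta2(\rho+p).
\tag{1}
$$

In particular $\rho\le\rho_c=3/(4\kappa\delta^2)$.

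Let $n\ge2$ be even and $\alpha,\beta,V_0,m_0>0$. Ref. [8] takes $n=6$. We write

$$
\chi=\alpha\Big(\frac{\phi}{m_{\rm Pl}}\Big)^n,\quad V=V_0e^{-\chi},\quad m=m_0e^{B\chi},\quad \ell=\frac{d\chi}{d\phi}=\frac{n\chi}{\phi},
\tag{2}
$$

where $B=\beta/\alpha$. We also use $q=1/(1+B)$ and $\theta=1-q$. The neutrino density is

$$
\rho_\nu=\frac1{a^4}\int_0^\infty\sqrt{k^2+m^2a^2}\,d\nu(k),\qquad d\nu=\frac{g_s}{2\pi^2}\frac{k^2dk}{e^{k/T}+1},
\tag{3}
$$

with $T$ constant. Let $\rho_\nu^0\propto a^{-4}$ be its value at $m=0$, and put $n_0=\int d\nu$. Define

$$
S=\rho_\nu-3p_\nu=m\,\partial_m\rho_\nu,\qquad P=\rho_\nu-\rho_\nu^0,\qquad M=mn_0a^{-3}.
$$

Applying $\max(k,ma)\le\sqrt{k^2+m^2a^2}\le k+ma$ to the integrands gives

$$
M\le\rho_\nu\le M+\rho_\nu^0,\qquad M-\rho^0_\nu\le S\le M,\qquad P\le S\le2P.
\tag{4}
$$

The field obeys

$$
\ddot\phi+3H\dot\phi=\ell\,(V-BS).
\tag{5}
$$

There is also uncoupled dust $\rho_m\propto a^{-3}$ and radiation $\rho_r\propto a^{-4}$. Put $\rho_R=\rho_r+\rho_\nu^0$, $K=\dot\phi^2/2$ and $D=K+V+P$. Then $\rho=\rho_m+\rho_R+D$, and

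$$
\rho+p=\rho_m+\tfrac43\rho_R+2K+\tfrac13(4P-S),\qquad \dot D=-H(6K+4P-S).
\tag{6}
$$

By (4), $D$ decreases during expansion. A prime will denote $d/dN$, with $N=\ln a$.

These equations do not describe reheating. Our statements about the future use only late-time data, so they hold after any reheating process that leaves the components above.

## III. Bounce and Exit from Inflation

Since $\rho>0$, the variable $b$ lies, modulo $\pi$, in $(0,b_0)$ or in $(-b_0,0)$, where $b_0=\arcsin\kappa^{-1/2}$. We call these sectors I and II. For $\lambda=0$ they are equivalent under $b\to b+\pi/2$.

**Proposition.** *Every solution exists for all $t\in\mathbb R$, has exactly one bounce, and is causally geodesically complete. As $t\to+\infty$, we have $a\to\infty$ and one of the following holds:*

*(i) $\phi\to0$ and $\rho\to V_0$;*

*(ii) $|\phi|\to\infty$ and $\rho\to0$.*

*The data $(\phi,\dot\phi,a)$ leading to (i) have Lebesgue measure zero.*

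*Proof.* Equation (1) bounds $H$ and $\dot\phi$, so $\phi$ and $\ln a$ stay finite at finite times and the solution is global. By (6), $b$ decreases strictly within a bounded interval, and $\int a^{-4}dt<\infty$. As $H$ is bounded, $a\to\infty$ in both time directions. Hence $a$ has a minimum. It is the only turning point, because $H$ vanishes at only one value of $b$ in each sector. A positive lower bound for $a$ on $\mathbb R$ gives causal completeness.

After the bounce $D$ decreases to a limit $D_\infty$. If $D_\infty=0$, then $V\to0$ and (ii) holds.

If $D_\infty>0$, then $H$ has a positive limit, and (6) shows that $K+P$ is integrable. The function $K+P=D-V$ is uniformly continuous, since $D$ converges and $\dot V$ is bounded. It therefore tends to zero. Thus $V\to D_\infty$, the field converges, and $\ddot\phi$ tends to the limiting value of $\ell V$. This value must vanish because $\dot\phi\to0$, which gives (i).

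In case (i), $V>BS$ at late times, so $(a^3\dot\phi)^{\cdot}$ has the sign of $\phi$. If $\phi\dot\phi\ge0$ at such a time and $(\phi,\dot\phi)\ne(0,0)$, then $|\phi|$ increases forever, a contradiction. So either $\phi\equiv0$ or $a^3|\dot\phi|$ decreases. In both cases $(\phi,\dot\phi,1/a)\to0$ exponentially in $t$.

In these three variables the system is smooth near the origin, where it has exactly two negative eigenvalues and one nonnegative eigenvalue. Orbits converging exponentially to an equilibrium eventually lie on a local $C^1$ manifold whose dimension is the number of eigenvalues with negative real part (Ref. [13], Ch. IX, Theorem 6.1). The data leading to (i) thus lie in a countable union of surfaces. ∎

In case (ii), $b$ tends to the lower end of its interval. In sector II with $\lambda>0$ this gives $H\to\sqrt\lambda/(\kappa\sqrt\Delta)$, the emergent de Sitter phase of Ref. [3].

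In sector I, after the bounce, $2\kappa\sin^2b=1-\sqrt{1-\rho/\rho_c}$. Substitution in (1) gives

$$
1-\frac{\rho}{\rho_c}\le\frac{3H^2}{\rho}\le1,\qquad \dot H=-\tfrac12(\rho+p)\,[1+O(\rho)].
\tag{7}
$$

The classical branch is therefore the one with the minus sign, as in Ref. [3]. The discussion in Ref. [8] interchanges the two sign labels.

## IV. Post-Inflation Attractor

**Theorem 1.** *For every solution of type (ii) in sector I, as $N\to\infty$,*

$$
3H^2=A\,a^{-3q}\big[1+O(N^{-2(n-1)/n})\big],\qquad
A=\Big(\frac{V_0}{\theta}\Big)^{\theta}\Big(\frac{m_0n_0}{q}\Big)^{q},
\tag{8}
$$

$$
\Omega_\phi=\frac{\beta}{\alpha+\beta}+O(N^{-(n-1)/n}),\quad
w_\phi=-1+O(N^{-2(n-1)/n}),\quad
\frac{\ddot a}{aH^2}\to\frac{2\beta-\alpha}{2(\alpha+\beta)}.
\tag{9}
$$

The limiting fractions agree with the infinite-slope limit of the fixed point in Ref. [5]. The new content is convergence from arbitrary data, together with the rates. The amplitude $A$ is independent of the initial data and of $n$, $\lambda$ and $\gamma$.

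*Proof.* By symmetry take $\phi\to+\infty$. Define

$$
E=K+V+M,\qquad y=\frac{\dot\phi}{\sqrt{2E}},\qquad v=\frac VE,\qquad r=\frac ME,\qquad f=\theta r-qv .
$$

Then $y^2+v+r=1$ and $r=q(1-y^2)+f$.

The field cancels from the product $(V/\theta)^\theta(M/q)^q=Aa^{-3q}$. The weighted arithmetic–geometric mean inequality therefore gives

$$
L:=\ln\frac{E}{Aa^{-3q}}=\theta\ln\frac\theta v+q\ln\frac qr\ \ge\ -\ln(1-y^2)\ \ge\ y^2.
\tag{10}
$$

Both $L$ and $y^2+f^2$ vanish only at $y=f=0$, and near that point $L=y^2+f^2/(2\theta q)+\cdots$. By compactness there is $c>0$ with $c\min(L,1)\le y^2+f^2\le L/c$.

*Size of the error terms.* By (4), $\rho-E=O(a^{-3})$. With (10) this gives $\rho/E=1+O(a^{-3\theta})$, and (7) gives $3H^2/E\to1$. In particular $\phi'$ and $\dot H/H^2$ are bounded.

From $M\le\rho_c$ we get $\chi=O(N)$, so $\ell=O(N)$. Hence

$$
\frac{\ell(M-S)}{E}=O(\eta),\qquad \eta=Ne^{-(4-3q)N}.
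$$

Put $\Sigma=(1+B)\ell\sqrt{E/2}/H$. Then $\Sigma\to\infty$, $\Sigma=O(N)$ and $\eta=O(\Sigma^{-2})$.

*Evolution equations.* Equation (5) gives

$$
\dot E=-6HK-3HM+B\ell\dot\phi\,(M-S).
$$

Thus $E'/E$ is bounded. Since $\ell'/\ell=(n-1)\phi'/\phi$ is bounded, so is $\Sigma'/\Sigma$. Using $V-BM=-(1+B)Ef$ and $\ell\phi'=2q\Sigma y$, we find

$$
\begin{aligned}
L'&=-(6-3q)y^2-3f+O(\eta),\\
y'&=-\Sigma f+O(|y|+\eta),\\
f'&=2\Sigma y\,(\theta^2r+q^2v)+O(1).
\end{aligned}
\tag{11}
$$

*Lyapunov function.* The term $-3f$ has no sign, and $L'$ contains no damping of $f$. We repair both defects with a small cross term, a standard device for damped oscillators [14]:

$$
\mathcal G=L+\frac{y\,(f-3)}{\Sigma}.
$$

From (11) and $\theta^2r+q^2v\le1$,

$$
\begin{aligned}
\mathcal G'&=-(6-3q)y^2-f^2+2y^2(\theta^2r+q^2v)+O(|y|/\Sigma+\eta)\\
&\le-\tfrac12(y^2+f^2)+O(\Sigma^{-2}).
\end{aligned}
$$

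Moreover $|\mathcal G-L|\le4\sqrt L/\Sigma$ by (10), so

$$
\tfrac12L-8\Sigma^{-2}\le\mathcal G\le2L+4\Sigma^{-2}.
$$

It follows that

$$
\mathcal G'\le-\tfrac c4\min(\mathcal G,1)+O(\Sigma^{-2}).
\tag{12}
$$

As $\Sigma\to\infty$, this forces $\limsup\mathcal G\le0$, and so $L\to0$.

*Rates.* We now have $V=\theta Aa^{-3q}[1+o(1)]$, so $\chi=3qN+O(1)$ and $\Sigma$ is comparable to $N^{(n-1)/n}$. Gronwall's inequality applied to (12) gives $L=O(N^{-2(n-1)/n})$. Since $\rho$ decays exponentially in $N$, Eq. (8) follows from (7). The first two statements in (9) follow from $y^2+f^2=O(L)$. The last follows from (7) and $(\rho+p)/\rho\to q$. ∎

## V. Expansion History at Finite Times

The present universe is far from the limit $N\to\infty$, so a separate estimate is needed. In this section we take $B\ge1$ and drop the relative corrections of order $\rho/\rho_c$ in (7).

### A. The moving minimum

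At fixed $a$, the function $V+P$ is strictly convex in $\chi$ and diverges as $\chi\to\pm\infty$. Its minimum $D_*(a)$ is attained at the unique $\chi_*(a)$ where $V_*=BS_*$. A star denotes values at this point. The Friedmann equation becomes

$$
3H^2=3H_*^2+X,\qquad 3H_*^2=\rho_m+\rho_R+D_*,\qquad X=D-D_*\ge0 .
\tag{13}
$$

The adiabatic rate $H_*$ requires no differential equation. Since $D_*'=-(4P_*-S_*)$ and $P_*\le V_*/B$, the component $D_*$ has $-1\le w\le-1+q$. Our task is to control $X$.

The quantity $s=a^4S$ depends only on $\mu=\ln(ma)$. Its logarithmic derivative $j=d\ln s/d\mu$ satisfies

$$
1<j<2,\qquad -\tfrac12\le\frac{dj}{d\mu}\le0 .
\tag{14}
$$

To see this, put $k=e^\xi$ in (3). Then $s$ is a constant times the convolution of

$$
\frac{e^{4\xi}}{\exp(e^\xi/T)+1}\qquad\text{and}\qquad g(\xi)=\frac{e^{2\xi}}{\sqrt{1+e^{2\xi}}}.
$$

Both factors are log-concave. A convolution of log-concave functions is log-concave [15], so $dj/d\mu\le0$. Also, $j$ is a weighted mean of $(\ln g)_\xi\in(1,2)$. Its derivative is the mean of $(\ln g)_{\xi\xi}\ge-1/2$ plus a variance. This proves (14).

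Differentiating $V_*=BS_*$ gives

$$
\chi_*'=\frac{4-j}{1+jB}\in(0,3q],\qquad
\chi_*''=-\frac{(1+4B)^2}{(1+jB)^3}\frac{dj}{d\mu}\in[0,8q].
\tag{15}
$$

In particular $V_*$ decreases and $\mu_*$ increases with $N$.

With $\zeta=\chi-\chi_*$, the height above the minimum is

$$
V+P-D_*=\mathcal W(\zeta,N)=V_*\Big[e^{-\zeta}-1+\int_0^\zeta\frac{s(\mu_*+B\xi)}{s(\mu_*)}\,d\xi\Big].
\tag{16}
$$

By (14), the integrand is nonincreasing in $\mu_*$ for $\xi>0$ and nondecreasing for $\xi<0$. The nonnegative bracket is therefore nonincreasing in $N$ for either sign of $\zeta$.

Further, $\mathcal W_{\zeta\zeta}=V+B^2jS\ge V_*$. For $\zeta\le0$ the first term suffices, and for $\zeta\ge0$ the second does. Hence

$$
\mathcal W_N\le0,\qquad \mathcal W\ge\tfrac12V_*\zeta^2 .
\tag{17}
$$

### B. An explicit bound

Let $t_1$ be any time of expansion with $D_1\le V_0/e$, where a subscript 1 marks values at $t_1$. Take $\phi>0$, put $\bar\chi=\ln(V_0/D_1)\ge1$, and let $\bar\ell$ be the slope at $\bar\chi$. For $t\ge t_1$ both $V$ and $V_*$ are at most $D_1$. Thus $\chi,\chi_*\ge\bar\chi$, and the slope between them is at least $\bar\ell$. Also $H_*\le H\le H_+$, where $3H_+^2=\rho_m+\rho_R+D_1$.

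Let $\psi=\phi-\phi_*$, and write $W(\psi,t)$ for (16) as a function of $\psi$. Define

$$
Y=\tfrac12u^2+W+Q\psi^2,\qquad u=\dot\psi+2H\psi,\qquad Q=\tfrac16(\rho_m+2\rho_R).
\tag{18}
$$

This function is modelled on the energies used for $\ddot x+(c/t)\dot x+\nabla\Phi=0$ with a fixed convex $\Phi$ [16,17]. Here the potential moves, changes shape and gravitates.

**Theorem 2.** *For all $a\ge a_1$,*

$$
\sqrt Y\le e^{I}\Big[\frac{a_1}{a}\sqrt{Y_1}+\frac{13q}{\bar\ell\,a}\int_{a_1}^aH_+\,d\tilde a\Big],\qquad
I=\int_{N_1}^N\Big[\frac{3q}{2\bar\chi}+\frac{2D_1}{3\bar\ell H_*\sqrt{V_*}}\Big]d\tilde N,
\tag{19}
$$

$$
\big|\sqrt X-\sqrt Y\big|\le\frac{H_+}{\bar\ell}\Big(3q+\sqrt{6Y/V_*}\Big).
\tag{20}
$$

*Proof.* Equation (5) reads $\ddot\psi+3H\dot\psi+W_\psi=-J$, with $J=\ddot\phi_*+3H\dot\phi_*$. The acceleration equation is

$$
\dot H+H^2=-Q-R,\qquad R=\tfrac16(4K-2V+2P-S).
$$

Therefore $\dot u=-Hu-W_\psi-J-2(Q+R)\psi$. Differentiating (18) gives the exact identity

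$$
Y'+2Y=-2(\psi W_\psi-W)+\frac{W_t}{H}-\frac{5\rho_m+12\rho_R}{6}\psi^2-\frac{u\,(J+2R\psi)}{H}.
\tag{21}
$$

We bound its terms in turn.

*Convexity.* For $\chi\ge1$,

$$
W_{\psi\psi}=\ell^2\Big[V+B^2jS+\frac{n-1}{n\chi}(BS-V)\Big]\ge0.
$$

Hence $\psi W_\psi\ge W\ge0$.

*Time dependence of the well.* We have

$$
W_t=H\mathcal W_N+W_\psi\,(1-\ell_*/\ell)\,\dot\phi_*,\qquad \dot\phi_*=\frac{H\chi_*'\phi_*}{n\chi_*}.
$$

By the mean value theorem, $1-\ell_*/\ell=(n-1)\psi\chi_*/(\phi_*\tilde\chi)$ for some $\tilde\chi\ge\bar\chi$. Thus

$$
0\le\frac{W_t}{H}-\mathcal W_N\le\frac{3q}{\bar\chi}\,\psi W_\psi .
\tag{22}
$$

Since $3q/\bar\chi<2$ and $\mathcal W_N\le0$, the first two terms on the right of (21) sum to at most $3qW/\bar\chi$. The third term is nonpositive.

*Forcing.* Direct differentiation gives

$$
J=\frac{H^2}{\ell_*}\Big[\chi_*''+\Big(3+\frac{\dot H}{H^2}\Big)\chi_*'-\frac{n-1}{n\chi_*}\chi_*'^{\,2}\Big].
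$$

With $-3\le\dot H/H^2\le0$ and (15), we get $|J|\le17qH^2/\bar\ell$.

*Self-gravity.* Equation (4) gives $|R|\le2D_1/3$. By (17), $W\ge\bar\ell^2V_*\psi^2/2$, so $|\psi u|\le Y/(\bar\ell\sqrt{V_*})$.

Combining these bounds with $|u|\le\sqrt{2Y}$ and $17/\sqrt2<13$, we obtain

$$
(a\sqrt Y)'\le I'\,a\sqrt Y+13q\,aH_+/\bar\ell .
\tag{23}
$$

At zeros of $Y$ one replaces $a^2Y$ by $a^2Y+\epsilon$ and lets $\epsilon\to0$. Gronwall's inequality gives (19).

Finally, $\sqrt X$ and $\sqrt Y$ are the lengths of the vectors $(\dot\phi/\sqrt2,\sqrt W,0)$ and $(u/\sqrt2,\sqrt W,\sqrt Q\,\psi)$. As $Q\le H^2$, these vectors differ by at most $|\dot\phi_*|/\sqrt2+\sqrt3H|\psi|$. Inserting $|\dot\phi_*|\le3qH/\bar\ell$ and $|\psi|\le\sqrt{2Y/V_*}/\bar\ell$ gives (20). ∎

### C. The $a^{-2}$ law

For large $B$ the neutrinos form a nearly rigid wall, and the field rebounds from it repeatedly on the almost linear slope of $V$. An oscillator in a potential $\propto|\phi|$ has mean equation of state $-1/3$ [18]. This suggests that the decay rate in (19) is attained, as we now prove.

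Consider a sequence of models and solutions. In each, let $t_1$ be a time with $\phi=\phi_*$, and let $a_f>a_1$ be a final scale factor. Assume that $\bar\ell$, $\bar\chi$, $B$ and $a_f/a_1$ tend to infinity, that $\rho_R/\rho_m\to0$ at $t_1$, and that

$$
\frac{K_1}{V_1}\to c_1,\qquad \frac{\bar\ell^2V_1}{H_1^2}\to c_2,\qquad
\frac{a_f}{a_1}=O(\bar\ell^{2/3}),\qquad \Big(\frac{a_f}{a_1}\Big)^2\frac{\ln B}{B}\to0,
\tag{24}
$$

with $c_1,c_2\in(0,\infty)$. The third condition allows $a_f$ to reach the era in which dark energy and dust are comparable.

**Theorem 3.** *Along such a sequence there are numbers $C$ with*

$$
\Big(\frac1{c_1}+\frac12+\frac1{2c_2}\Big)^{-1}-o(1)\le C\le c_1+o(1)
\tag{25}
$$

*such that*

$$
X=[C+o(1)]\,V_1\,(a_1/a)^2 .
\tag{26}
$$

*Equation (26) holds uniformly for $a_2\le a\le a_f$, for any choice of $a_2$ with $a_2/a_1\to\infty$.*

*Proof.* Put $\tau=N-N_1\in[0,\tau_f]$, $Z=e^{2\tau}Y/V_1$ and $\varepsilon=\ln B/B$. The hypotheses and (15) give

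$$
D_1=O(V_1),\qquad V_*=V_1[1+o(1)],\qquad \rho_m=\frac{3+o(1)}{c_2}\,\bar\ell^2V_1e^{-3\tau},\qquad Z(0)=c_1+o(1).
$$

*Upper bound.* We have $H_+=O\big(\sqrt{V_1}(\bar\ell e^{-3\tau/2}+1)\big)$ and $3H_*^2\ge\rho_m$. Hence

$$
I=O(q\tau_f+1/\bar\ell)=o(1),\qquad \frac{q}{\bar\ell\sqrt{V_1}}\int_0^{\tau_f}e^\tau H_+\,d\tau=O(q).
$$

By (23), $Z\le c_1+o(1)$, and $Z$ increases by at most $o(1)$ on any subinterval. The same estimates show that the last term of (21) contributes $o(1)$ to $Z'$ in $L^1$.

*Range of the field.* If $\zeta\ge0$, then $\partial_\chi P=BS\ge BP$ gives $P\ge P_*e^{B\zeta}$. As $P\le D_1$ and $P_*\ge V_*/(2B)$, we get $\zeta=O(\varepsilon)$. If $\zeta\le0$, then $V-V_*\le W+P_*$ gives

$$
|\zeta|\le e^{|\zeta|}-1\le Y/V_*+O(\varepsilon).
\tag{27}
$$

Thus $\chi$ and $\chi_*$ both equal $\bar\chi+O(1)$. The slope between them is $\bar\ell[1+o(1)]$.

*Losses.* We split $\psi W_\psi-W$ into the parts due to $V$ and to $P$. For the first, use $V_{\phi\phi}\le\ell^2V$, the inequality $\int_0^x\xi e^\xi d\xi\le(e^x-1)^2/2$ for $x\ge0$, and the range of $\zeta$ just found:

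$$
\psi V_\phi-V+V_*=\int_0^\psi\xi\,V_{\phi\phi}(\phi_*+\xi)\,d\xi\le[1+o(1)]\frac{Y^2}{2V_1}+O(\varepsilon V_1).
$$

For the second,

$$
\psi P_\phi-P+P_*\le\max(\psi,0)\,B\ell S+P_*=O(S\ln B+\varepsilon V_1).
$$

By (22), (15) and $D_*'\le0$,

$$
\frac{W_t}{H}\ge\mathcal W_N=-(4P-S)+\chi_*'(BS-V)-D_*'\ge-3S-3qD_1 .
$$

Finally, $|\psi|\le|\zeta|/\bar\ell$ and (27) give

$$
\frac{5\rho_m+12\rho_R}{6}\psi^2\le[1+o(1)]\frac{5}{2c_2}e^{-3\tau}\frac{Y^2}{V_1}+O(\varepsilon V_1).
$$

Substitution in (21) yields

$$
Z'\ge-[1+o(1)]\Big(e^{-2\tau}+\frac5{2c_2}e^{-5\tau}\Big)Z^2-\mathcal E ,
\tag{28}
$$

where $\mathcal E\ge0$ and

$$
\int_0^{\tau_f}\mathcal E\,d\tau=O\Big(\int_0^{\tau_f}e^{2\tau}\Big(\varepsilon+\frac{S\ln B}{V_1}\Big)d\tau\Big)+o(1).
$$

*Impulse of the wall.* The source $S$ is large during each rebound, but its integral is controlled. Multiply (5) by $a^2H$ and integrate by parts:

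$$
\int a^2B\ell S\,dN=\int a^2\ell V\,dN-\big[a^2H\dot\phi\big]+\int a^2\Big(\frac{\dot H}{H^2}-1\Big)H\dot\phi\,dN .
$$

Since $H|\dot\phi|\le H_1\sqrt{2D_1}=O(\bar\ell V_1)$, the right side is $O(a_f^2\bar\ell V_1)$. Therefore $\int e^{2\tau}S\,d\tau=O(e^{2\tau_f}V_1/B)$. By (24),

$$
\int_0^{\tau_f}\mathcal E\,d\tau=O(\varepsilon e^{2\tau_f})+o(1)=o(1).
$$

*Conclusion.* The function $\hat Z=Z+\int_0^\tau\mathcal E\ge Z$ obeys (28) with $\mathcal E$ removed. Integrating $(1/\hat Z)'$ gives

$$
\frac1{\hat Z}\le\frac1{c_1}+\frac12+\frac1{2c_2}+o(1).
$$

With $C=Z(\tau_f)$ this proves (25). The upper bound and (28) also show that $Z(\tau)=C+O(e^{-2\tau})+o(1)$. By (20), $X/Y\to1$ uniformly on the stated range, which gives (26). ∎

## VI. Observational Implications

**Present excess energy.** Suppose the field reaches the minimum with the values of the matter scaling solution [19], namely $\dot\phi=3H/\ell$ and $V=9H^2/(2\ell^2)$. This is an assumption on the data, supported by the numerical solutions of Refs. [7,8]. Then $c_1=1$, $c_2=9/2$ and

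$$
\Big(\frac{a_0}{a_1}\Big)^3=\frac{2\ell^2\Omega_V}{3\Omega_m},
$$

which is the stopping redshift of Ref. [5]. Here $a_0$ is the present scale factor, and $\Omega_V$ and $\Omega_m$ are the present fractions in $V_*$ and in dust. For $B/\ln B\gg\ell^{4/3}$, Theorem 3 gives the present fraction in $X$ to leading order:

$$
\Omega_X=C\,\Omega_V^{1/3}\Big(\frac{3\Omega_m}{2\ell^2}\Big)^{2/3},\qquad\frac{18}{29}\le C\le1 .
\tag{29}
$$

Harmonic decay, $X\propto a^{-3}$, would give a value smaller by a factor of order $a_0/a_1$. The component $X$ enters $H(z)$ as negative spatial curvature would, although the spatial geometry remains flat.

The example of Ref. [8] has $V_0=8.874\times10^{-12}m_{\rm Pl}^4$, $\alpha=5.426\times10^{-3}$ and $n=6$. With $\Omega_m=0.3$ and $\Omega_V=0.7$, this gives $\chi\simeq258$, $\ell\simeq51$ and $a_0/a_1\simeq16$. Equation (29) then places $\Omega_X$ between $1.7\times10^{-3}$ and $2.8\times10^{-3}$.

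A value such as $B=300$ lies outside the regime of (29), but Theorem 2 still applies. Take $Y_1\simeq V_1$ and $D_1\simeq2V_1$. Then $I\simeq0.04$, and the two terms in the bracket of (19) are about $0.092H_0$ and $0.004H_0$. With (20) this gives $\Omega_X<4\times10^{-3}$. The algebraic rate $H_*$ thus reproduces the present $H$ to about $0.2\%$, whatever the phase of the oscillation.

**The coincidence problem.** Ref. [8] attributes the present dark energy fraction to the ratio $\beta/\alpha$ alone. Theorem 1 shows that this ratio fixes the limiting fraction, which exceeds $0.99$ for $B\ge100$. The observed value near $0.7$ is then transient. Its epoch is set by $A$, and hence by $V_0$ and $m_0$.

**The loop parameters.** For $\gamma\le1$ and $\lambda\gamma^2\le100$, the ratio $\rho/\rho_c$ in (7) is below $10^{-100}$ from recombination onward. On the classical branch, late-time distances can therefore depend appreciably on $\lambda$ and $\gamma$ only through the state left by inflation and reheating. This accords with the broad posteriors reported in Ref. [8].

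## VII. Conclusions

We have established the late-time behavior of the LQC–MaVaN model for arbitrary initial data. Every solution bounces once, and almost every solution on the classical branch converges to the law (8). At finite times the expansion rate equals an algebraic function of $a$, up to an excess with an explicit bound. For strong coupling the excess redshifts as $a^{-2}$, and for scaling initial data its leading amplitude is determined to within a factor $29/18$.

These results concern the homogeneous equations, as do those of Ref. [8]. Non-relativistic MaVaNs are prone to clustering [20,21], and the resulting backreaction is not included. We have not refitted the data, bounded the duration of inflation, or found the exact value of $C$. The main open question is how much of the $a^{-2}$ component survives neutrino clustering.
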